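# Vanishing cycles and the $p$-curvature conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grothendieck's conjecture predicts that an integrable connection whose $p$-curvatures vanish has finite monodromy. For connections on the complement of a plane curve, we reduce the conjecture to the finiteness of the local monodromy groups and of the monodromy of the vanishing cycles. This proves the conjecture in every rank when the local monodromies are complex reflections and the curve has simple singularities. It also proves it for all connections of rank at most three when the curve has only nodes and cusps. Both results extend to hypersurfaces in $\mathbb P^n$.

## 0. Introduction

The subject of this paper is the $p$-curvature conjecture of Grothendieck. An algebraic integrable connection on a smooth complex variety can be reduced modulo almost every prime $p$. The conjecture says that if these reductions have vanishing $p$-curvature, then the monodromy group is finite. The principal known cases are:

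1. Gauss–Manin connections and certain of their factors [K2], [A].
2. Connections with virtually solvable monodromy [CC], [B], [A].
3. Rigid local systems on the punctured line [K3], and the privileged local systems of Esnault and Groechenig [EG3], which generalize them.
4. Connections on certain locally symmetric varieties [FK], and connections of rank two on generic curves [PSW].

We will prove the conjecture for two classes defined by local conditions alone. Let $D\subset\mathbb P^n$, $n\ge2$, be a reduced hypersurface of any degree, and let $B$ be a general plane section of $D$. Call a linear automorphism a *quasi-reflection* if it has an eigenspace of codimension at most one. We show that the conjecture holds for a connection on $\mathbb P^n-D$ in each of the following cases.

- **(I)** The rank is arbitrary, the monodromy around each component of $D$ is a quasi-reflection, and $B$ has only simple (ADE) singularities (Theorem 6.3).
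- **(II)** The rank is at most three, and $B$ has only nodes and ordinary cusps (Theorem 6.4).

No geometric origin is assumed, and the hypotheses do not force rigidity. For example, push forward the rank one local systems on an irregular surface by a generic projection to $\mathbb P^2$. The result is a positive dimensional family of type (I) with constant local monodromy.

Both results come from a criterion valid for every plane curve $B$ and in every rank (Theorem 5.1). A connection on $\mathbb P^2-B$ with vanishing $p$-curvatures has finite monodromy as soon as its local groups at the singular points of $B$ are finite and its vanishing cycles along $B$ have finite monodromy.

Here is the idea. On a general line, a local system is described by its spaces of vanishing cycles and the linear maps between them. We let the line move in a pencil. A minimum principle shows that all these maps are determined by the ones attached to very short paths (§2). Under our hypotheses, the resulting data form a representation of a finite quiver (§3). This representation can be read from the local system, and it can also be read from the underlying vector bundle. Consequently, Galois conjugation of the local system and Frobenius descent of the bundle have the same effect on it. It follows that every Galois conjugate of the local system is unitary (§5). The monodromy is also integral (§4), and so it is finite.

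We do not prove the conjecture in general. When $B$ is a union of concurrent lines, the finiteness of the local group is the conjecture for the punctured line, and our method gives no information about it.

The description of families of perverse sheaves on a line by vanishing cycles and maps between them is due to Gelfand, MacPherson and Vilonen [GMV1], [GMV2]. The wall-crossing of straight paths in §2 is familiar from [CV] and [GMN]. The argument in §4 is a variant of one of Lasell and Ramachandran [LR]. Esnault and Groechenig introduced the use of companions to prove integrality [EG1]. They also deduced unitarity from the vanishing of $p$-curvatures for rigid connections [EG2]. Proposition 3.3 takes the place of rigidity in our argument.

## 1. Connections with vanishing $p$-curvature

This section collects the known results about $p$-curvature that we will use.

Let $(E,\nabla)$ be a vector bundle with an integrable connection on a smooth complex variety. Choose a model over a finitely generated ring $A\subset\mathbb C$. We call the connection *$p$-trivial* if its $p$-curvature vanishes at all closed points of some dense open subset of $\operatorname{Spec}A$. This does not depend on the model.

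**Proposition 1.1.** *A $p$-trivial connection has regular singularities, and its monodromy around any boundary divisor has finite order.*

*Proof.* See [K1, Theorem 13.0]. ∎

A $p$-trivial connection is therefore determined by its local system, which we also call $p$-trivial. Pullbacks and subquotients of $p$-trivial local systems are $p$-trivial.

**Proposition 1.2.** *A $p$-trivial local system with virtually solvable monodromy has finite monodromy.*

*Proof.* See [A], and also [B, Theorem 2.9] for number fields. ∎

In particular, a $p$-trivial local system has finite monodromy if it has rank one, or if all its irreducible subquotients have finite monodromy.

**Proposition 1.3.** *Let $H$ be an irreducible $p$-trivial local system on $\mathbb P^1-\{0,1,\infty\}$. If one of its three local monodromies is a quasi-reflection, then $H$ has finite monodromy.*

*Proof.* Let $h$ be the rank. The centralizers of the three local monodromies have dimensions at least $h$, $h$ and $(h-1)^2+1$. The index of rigidity is the sum of these dimensions minus $h^2$, so it is at least $2$. Thus $H$ is rigid. The conjecture holds for irreducible rigid local systems on the punctured line by [K3, Theorem 9.4.1]. ∎

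**Lemma 1.4.** *Let $Z$ be a smooth divisor in a smooth variety $X$. If a local system on $X$ is $p$-trivial on $X-Z$, then it is $p$-trivial on $X$, and hence on $Z$.*

*Proof.* The local system corresponds to a connection on $X$ that is regular at infinity. In each reduction, the $p$-curvature is a section of a vector bundle and vanishes on a dense open set. ∎

## 2. Vanishing cycles and chords

In this section we show that the character of a local system on the complement of a plane curve is determined by its vanishing cycles. The argument is topological.

Let $B\subset\mathbb P^2$ be a reduced curve of degree $d$, with components $B_k$ and smooth locus $B^\circ$. Put $U=\mathbb P^2-B$. Let $N$ be the complement of $B^\circ$ in a tubular neighborhood of $B^\circ$, and let $N_k$ be the part of $N$ that surrounds $B_k$.

Let $W$ be a local system on $U$. Transport around the normal circles is an automorphism $T$ of $W|N$, which we assume to have finite order. Choose numbers $c_k\in\mathbb C^*$, and regard them as a locally constant function $c$ on $N$. The *vanishing cycles* of $W$ with respect to $c$ form the local system
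$$\Phi(W)=\operatorname{im}(T-c)\subset W|N .$$
For $c=1$ these are the usual vanishing cycles of the intermediate extension of $W$. We write $e:W|N\to\Phi(W)$ for the projection along $\ker(T-c)$.

A *chord* is a path $\gamma:[0,1]\to\mathbb P^2$ whose endpoints lie on $B^\circ$ and whose interior lies in $U$. For small $\delta>0$, parallel transport followed by $e$ gives a linear map
$$m_\gamma:\Phi(W)_{\gamma(\delta)}\to\Phi(W)_{\gamma(1-\delta)} .$$

Let $W'$ be a second such local system, with the same $c$, and let $\psi:\Phi(W)\to\Phi(W')$ be an isomorphism of local systems on $N$. We call a chord *good* if $\psi$ intertwines the two maps $m_\gamma$, and *bad* otherwise. Since $\psi$ is flat, this property is independent of $\delta$ and is invariant under homotopy through chords.

**Proposition 2.1.** *Suppose that $W$ and $W'$ have the same rank, and that every point of $B$ has a neighborhood in which all chords are good. Then $W$ and $W'$ have the same character.*

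*Proof.* We begin with the Picard–Lefschetz formula. Suppose that a chord $\gamma$ passes close to a point $b\in B^\circ$. Let $\gamma'$ be obtained by inserting there a small positive loop around $B$. Cut $\gamma$ at that place and join both pieces to $b$. This gives a chord $\alpha$ ending at $b$ and a chord $\beta$ starting at $b$. From $T=c+(T-c)e$ we get
$$m_{\gamma'}=c\,m_\gamma+m_\beta\,(T-c)\,m_\alpha. \tag{2.1}$$
The map $\psi$ commutes with $T$, and $c\neq0$. So if $\alpha$ and $\beta$ are good, then $\gamma$ is good if and only if $\gamma'$ is good.

Choose affine coordinates $(x,y)$ such that the line at infinity is transverse to $B$ and the common point of the vertical lines is not on $B$. The vertical line $L_x$ meets $B$ in the roots $y_1(x),\dots,y_d(x)$ of a monic polynomial. These roots are distinct for $x$ outside a finite set $\Delta$. As $x\to\infty$, the ratios $y_i(x)/x$ have distinct limits.

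**Step 1. Straight chords are good.** Let $x\notin\Delta$. A *straight chord* in $L_x$ follows the segment between two distinct roots, and avoids each root in the interior of the segment by a small semicircle on either side. Fix $\varepsilon>0$ with $\varepsilon\cdot\#\Delta<1$. To a straight chord from $y_i(x)$ to $y_j(x)$ we assign the weight
$$\lambda_{ij}(x)=|y_i(x)-y_j(x)|\prod_{a\in\Delta}|x-a|^{-\varepsilon}.$$
All weights tend to infinity as $x\to\infty$. The function $\log\lambda_{ij}$ is locally harmonic on $\mathbb C-\Delta$. It is not constant on any open set, since its continuation along a path to infinity is unbounded. Hence $\lambda_{ij}$ has no local minimum.

Suppose that bad straight chords exist, and let $\lambda_0$ be the infimum of their weights. Take a sequence of them, in lines $L_{x_n}$, whose weights tend to $\lambda_0$. The $x_n$ are bounded, so we may assume that $x_n\to x_0$.

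If $x_0\in\Delta$, the distance between the endpoints tends to zero, because the weights are bounded. A subsequence of the chords then shrinks to a point of $B$. These chords are eventually good, which is a contradiction.

Thus $x_0\notin\Delta$, and the roots are distinct holomorphic functions near $x_0$. We may assume that all the chords in the sequence go from $y_1$ to $y_2$. Then $\lambda_{12}(x_0)=\lambda_0$.

For $x$ near $x_0$, every straight chord from $y_1(x)$ to $y_2(x)$ is homotopic to a straight chord from $y_1(x_0)$ to $y_2(x_0)$. Indeed, it suffices to record on which side it passes each root that lies on the segment at $x_0$. So some straight chord from $y_1(x_0)$ to $y_2(x_0)$ is bad.

Straight chords along proper subsegments of this segment have weight less than $\lambda_0$, and are therefore good. By (2.1) we may change the semicircles one at a time, so *all* straight chords from $y_1(x_0)$ to $y_2(x_0)$ are bad. By the previous paragraph, the same holds for all $x$ near $x_0$. Hence $\lambda_{12}\ge\lambda_0$ near $x_0$, and $x_0$ is a local minimum. This is impossible.

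**Step 2. Monotone chords are good.** Fix $x\notin\Delta$. Choose a real linear height function on $L_x$ that separates the roots, and number the roots $b_1,\dots,b_d$ by height. Call a chord in $L_x$ *monotone* if the height is strictly monotone along it.

Up to homotopy, a monotone chord from $b_i$ to $b_j$ is determined by the side on which it passes each root of intermediate height. One of these homotopy classes contains a straight chord, and so is good. When the side is changed at one root, the chords $\alpha$ and $\beta$ in (2.1) are homotopic to monotone chords spanning fewer heights. By induction on $|i-j|$, all monotone chords are good.

**Step 3. The characters agree.** Take a base point in $L_x$ far to the right of the roots, where the height is drawn vertically. Join it to each $b_i$ by a path that approaches $b_i$ horizontally from the right. Let $W_*$ be the fiber at the base point, and let $\Phi_i$ be the fiber of $\Phi(W)$ near the end of the $i$-th path. Transport gives an inclusion $u_i:\Phi_i\to W_*$ and a projection $v_i:W_*\to\Phi_i$.

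We have $v_iu_i=1$. For $i\ne j$, the map $v_ju_i$ is $m_\gamma$ for a chord homotopic to a monotone one. Hence $\psi$ intertwines all the maps $v_ju_i$.

The loop around $b_i$ and its inverse act on $W_*$ by
$$c^{\pm1}+u_i\,(T^{\pm1}-c^{\pm1})\,v_i .$$
These loops generate $\pi_1(U)$, by Zariski's theorem. Expand the trace of a word in them. One term is the rank of $W$ times a product of numbers $c_k^{\pm1}$. Every other term is the trace of a cyclic product of maps $v_ju_i$ and $T^{\pm1}-c^{\pm1}$. Each term is the same for $W$ and for $W'$. ∎

## 3. The quiver of an admissible local system

We now turn the vanishing cycles into a finite amount of linear algebra. Let $V$ be an irreducible local system of rank $r$ on $U$, with $T$ of finite order. We assume the following two conditions.

**(a)** For each singular point $z$ of $B$, the restriction of $V$ to the intersection of $U$ with a small ball around $z$ has finite monodromy.

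**(b)** For some choice of the numbers $c_k$, the local system $\Phi(V)$ has finite monodromy on each $N_k$.

We may suppose that $c_k$ is an eigenvalue of $T$ on $N_k$. Otherwise $\Phi(V)=V$ on $N_k$, and then any eigenvalue will do.

**Construction of a cover.** Let $\Gamma$ be the monodromy group of $V$. It is a finitely generated linear group. So it has a normal subgroup $\Gamma'$ of finite index in which no element has a nontrivial root of unity as an eigenvalue [R, Theorem 6.11]. If an element of $\Gamma'$ preserves a subspace and has finite order on it, then it acts trivially on that subspace.

Put $G=\Gamma/\Gamma'$. Let $Y_0$ be the normalization of $\mathbb P^2$ in the corresponding $G$-cover of $U$. It is smooth except possibly over $\operatorname{Sing}B$. By equivariant modifications over $\operatorname{Sing}B$ we obtain a smooth projective surface $Y$ and a map $g:Y\to\mathbb P^2$ with two properties:

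1. $g^{-1}(B)$ is a union of smooth irreducible curves $C_j$, $j\in J$, with normal crossings;
2. the fibers of $g$ over $\operatorname{Sing}B$ have pure dimension one.

We call $C_j$ *contracted* if $g(C_j)$ is a point, and a *mirror* otherwise. The pointwise stabilizer $I_j\subset G$ of a mirror is cyclic, and its order is the order of the corresponding local monodromy of $V$.

A $G$-equivariant local system on $Y$ descends to $U$. In this way, equivariant local systems on $Y$ are identified with the representations of a quotient $\Pi$ of $\pi_1(U)$. The group $\Pi$ is an extension of $G$ by $\pi_1(Y)$. The words *irreducible* and *semisimple* will refer to $\Pi$.

**Definition 3.1.** A *type* $\chi$ is a $G$-invariant family of characters $\chi_j:I_j\to\mathbb C^*$, one for each mirror. For an equivariant local system or vector bundle $W$ on $Y$, we define idempotent endomorphisms $e_j=e_j^\chi$ of $W|C_j$. We put $e_j=1$ if $C_j$ is contracted, and
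$$e_j=1-\frac1{|I_j|}\sum_{h\in I_j}\chi_j(h)^{-1}h$$
if $C_j$ is a mirror. An equivariant local system $W$ is *admissible of type $\chi$* if $e_j(W|C_j)$ is a constant local system for every $j$.

Along a mirror over $B_k$, the automorphism $T$ is given by a generator $h_j$ of $I_j$. So a type determines numbers $c_k=\chi_j(h_j)$. For these numbers, the pullback of $\Phi(W)$ extends across the mirror, and its restriction to the mirror is $e_j(W|C_j)$.

**Lemma 3.2.** *The local system $V$ is admissible, of the type determined by the numbers in* (b).

*Proof.* Near a point of $Y_0$, the monodromy group of the pullback of $V$ is a finite subgroup of $\Gamma'$, by (a) and the finiteness of $T$. It is therefore trivial. So $V$ extends to $Y_0$, and its pullback to $Y$ is constant on the contracted curves.

A loop in a mirror $C_j$ can be pushed into $g^{-1}(N)$. There it acts by an element of $\Gamma'$ that preserves the fiber of $\Phi(V)$. By (b) this element has finite order on that fiber, so it acts trivially. ∎

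**The quiver.** Let $Q$ be the finite quiver with vertex set $J$ and the following arrows. There is an arrow $j\to hj$ for each $h\in G$ and each $j$. There is also an arrow $i\to j$ for each ordered pair $i\ne j$ and each point $y\in C_i\cap C_j$.

An admissible local system $W$ defines a representation $\mu(W)$ of $Q$. At the vertex $j$ we put the space $M_j$ of flat sections of $e_j(W|C_j)$. The arrows of the first kind act through the equivariant structure. The arrow at $y$ sends $s\in M_i$ to the element of $M_j$ whose value at $y$ is $e_js(y)$.

**Proposition 3.3.** *Let $W$ and $W'$ be semisimple admissible local systems of the same rank and type. If $\mu(W)\cong\mu(W')$, then $W\cong W'$.*

*Proof.* An isomorphism of quiver representations gives a $G$-equivariant family of flat isomorphisms $\psi_j:e_j(W|C_j)\to e_j(W'|C_j)$. Those on the mirrors extend to tubular neighborhoods and descend to an isomorphism $\psi:\Phi(W)\to\Phi(W')$. By Proposition 2.1, it suffices to show that all chords near a point $z\in B$ are good.

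If $z\in B^\circ$, the interior of such a chord lies in $N$. Then $m_\gamma$ is parallel transport in $\Phi$, so the chord is good.

Suppose that $z$ is singular. The maps $\psi_i$ on the components of $g^{-1}(z)$ agree at the intersection points, because they commute with the arrows. They glue to an isomorphism of local systems on $g^{-1}(z)$. This extends to an isomorphism $\Psi:W\to W'$ on a neighborhood of $g^{-1}(z)$.

Let a mirror $C_j$ meet $g^{-1}(z)$ at $y$. Compatibility with the two arrows at $y$ says that
$$\Psi|e_jW=\psi_j,\qquad e_j\Psi=\psi_je_j$$
at $y$. By flatness, these identities hold on $C_j$ near $y$. Since $g$ is proper, a chord sufficiently close to $z$ lifts to a path in the domain of $\Psi$ whose endpoints lie on these parts of the mirrors. As $\Psi$ commutes with parallel transport, the chord is good. ∎

## 4. Finiteness of admissible local systems

We keep $Y$, $G$ and $r$ fixed. Let $\mathcal C$ be the set of isomorphism classes of pairs $(W,\chi)$, where $W$ is irreducible of rank $r$ and admissible of type $\chi$. No assumption on $p$-curvature is made in this section.

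We use the following facts from nonabelian Hodge theory [S1, §1], [S2, Theorems 6.11 and 7.18]. A semisimple local system on a smooth projective variety defines a Higgs bundle $(\mathcal H,\theta)$ with the same underlying smooth bundle. This construction commutes with pullback, and $\theta$ annihilates global flat sections. The local systems with nilpotent $\theta$ form a compact subset of the character variety.

**Proposition 4.1.** *The set $\mathcal C$ is finite.*

*Proof.* For each of the finitely many types, the irreducible admissible representations form a constructible subset of $\operatorname{Hom}(\Pi,GL_r)$. Their restrictions to $\pi_1(Y)$ are semisimple, and form a constructible subset of the affine character variety of $Y$.

We will show that their Higgs fields are nilpotent. This constructible set is then relatively compact, and hence finite. A representation of $\pi_1(Y)$ has only finitely many irreducible extensions to $\Pi$, since they all occur in the induced representation. So the proposition will follow.

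Let $(\mathcal H,\theta)$ be the equivariant Higgs bundle of a member of $\mathcal C$. By admissibility, the pullback of $\theta$ to $C_j$ vanishes on $e_j(\mathcal H|C_j)$.

Choose a smooth connected projective surface $\Sigma$ and a generically finite surjection $\pi:\Sigma\to Y$ on which the characteristic polynomial of $\theta$ splits. Its roots are sections of $\pi^*\Omega^1_Y$. Suppose that some root $\alpha$ is nonzero, and let $\omega\neq0$ be the holomorphic $1$-form on $\Sigma$ that it induces.

Over $U$ we may regard $\alpha$ as a covector on $\mathbb P^2$. This gives a rational map $\Sigma\dashrightarrow T^*\mathbb P^2$. The moment map $T^*\mathbb P^2\to\mathfrak{sl}_3^*=\mathbb C^8$ evaluates a covector on the global vector fields, and it is injective off the zero section. So the composite $f:\Sigma\dashrightarrow\mathbb C^8$ has two dimensional image. After blowing up $\Sigma$, we may assume that $f$ is a morphism to $\mathbb P^8$. The pullback $D_\infty$ of the hyperplane at infinity is an effective divisor with $D_\infty^2>0$.

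We claim that $\omega$ pulls back to zero on every component $Z$ of $D_\infty$. This is clear if $\pi(Z)$ is a point. It also holds if $\pi(Z)$ is a contracted curve, since $\theta$ pulls back to zero there. If $\pi(Z)$ met $g^{-1}(U)$, then $f$ would take values in $\mathbb C^8$ at the general point of $Z$, which is not the case. So it remains to treat the case where $\pi(Z)$ is a mirror $C_j$.

Take a general point $q\in Z$, and put $y=\pi(q)$. Choose coordinates $(u,w)$ at $y$ in which $I_j$ acts by scaling $w$ and $g=(u,w^{|I_j|})$. Write
$$\theta=\theta_u\,du+\theta_w\,dw,\qquad \alpha=\alpha_u\,du+\alpha_w\,dw .$$
If $\omega$ does not vanish on $Z$, then $\alpha_u(q)\neq0$. Near $y$, let $\mathcal H'$ be the summand of $\mathcal H$ on which the eigenvalues of $\theta_u$ are close to $\alpha_u(q)$. It is stable under $I_j$ and under $\theta_w$, since both commute with $\theta_u$.

Now $\theta_u$ kills $e_j\mathcal H_y$, so $I_j$ acts on $\mathcal H'_y$ by the scalar $\chi_j$. By averaging, choose a local frame of $\mathcal H'$ on which $I_j$ acts by $\chi_j$. The matrix of $\theta$ in this frame consists of $I_j$-invariant holomorphic $1$-forms. Such forms are pulled back from holomorphic forms near $g(y)$. Hence, for each vector field $\xi$ on $\mathbb P^2$, the function $\alpha(\xi)$ is, near $q$, an eigenvalue of a bounded matrix. So $f$ is bounded near $q$, which contradicts $q\in D_\infty$. This proves the claim.

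Let $P$ be the quotient of $\operatorname{Alb}\Sigma$ by the abelian subvariety generated by the Jacobians of the normalized components of $D_\infty$. By the claim, $\omega$ comes from $P$. Hence $\Sigma\to P$ is not constant, although it contracts each component of $D_\infty$. The pullback of an ample class on $P$ is then nef, numerically nonzero and orthogonal to $D_\infty$. This contradicts the Hodge index theorem. ∎

The group $\operatorname{Aut}\mathbb C$ acts on $\mathcal C$ through the coefficients, by $(W,\chi)\mapsto(W^\sigma,\sigma\chi)$. Since $\mathcal C$ is finite, all its members are defined over one number field $K\subset\mathbb C$. We take $K$ to be Galois over $\mathbb Q$ and to contain the $|G|$-th roots of unity.

**Proposition 4.2.** *Every member of $\mathcal C$ has bounded image at every finite place of $K$. Hence it preserves an $\mathcal O_K$-lattice in $K^r$.*

This follows from Proposition 4.1 by the method of [EG1]. The proof is given in the appendix.

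## 5. Frobenius descent

We can now prove the criterion announced in the introduction.

**Theorem 5.1.** *Let $B\subset\mathbb P^2$ be any reduced curve, and let $V$ be a $p$-trivial local system on $\mathbb P^2-B$. Then $V$ has finite monodromy if and only if it satisfies conditions* (a) *and* (b) *of* §3.

*Proof.* The conditions are clearly necessary. By Proposition 1.1, $T$ has finite order, so $\Phi$ is exact on subquotients of $V$. Thus (a) and (b) pass to subquotients. By Proposition 1.2 we may assume that $V$ is irreducible.

Construct $Y$, $G$, $\chi$ and $K$ as in §§3 and 4. By Proposition 4.2, the monodromy group $\Gamma$ preserves a lattice in $K^r$. So it is a discrete subgroup of $\prod_\sigma GL_r(\mathbb C)$, where $\sigma$ runs over $\operatorname{Gal}(K/\mathbb Q)$. By Lemma 5.2 below it is also relatively compact. Hence it is finite. ∎

**Lemma 5.2.** *For every $\sigma\in\operatorname{Gal}(K/\mathbb Q)$, the local system $V^\sigma$ is unitary.*

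*Proof.* Let $(\mathcal V,\nabla)$ be the equivariant algebraic connection on $Y$ that corresponds to $V$. It is $p$-trivial, since it is so on $g^{-1}(U)$.

The $K$-structure of $V$ gives a $K$-structure on $\mu(V)$. Choose $K$-bases of the spaces $M_j$. They are horizontal frames of the bundles $e_j(\mathcal V|C_j)$. In these frames the arrows of $Q$ are given by a collection $\mathbf m$ of matrices over $K$. The representation $\mu(V^\sigma)$, taken with the type $\sigma\chi$, is given by the matrices $\sigma\mathbf m$.

Degrees on $Y$ will be taken with respect to a fixed $G$-invariant ample class. We call an equivariant bundle of degree zero *$G$-stable* if every nonzero invariant subsheaf of smaller rank has negative degree. Such a bundle is semistable, because its Harder–Narasimhan filtration is invariant.

**Step 1. A model.** Choose a finitely generated ring $A\subset\mathbb C$ that contains $\mathcal O_K$, $1/|G|$, and the entries of $\mathbf m$ and $\sigma\mathbf m$. Put $S=\operatorname{Spec}A$. Enlarging $A$, we may assume that $Y$, the action of $G$, the curves $C_j$, their intersection points, $(\mathcal V,\nabla)$ and the frames are defined over $S$. We may also assume that $Y$ and the $C_j$ are smooth and projective over $S$, and that the $p$-curvature vanishes at every closed point.

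Consider the points of $S$ whose geometric fiber carries a nonzero subsheaf of $\mathcal V$ of smaller rank and nonnegative degree, invariant under $G$ and $\nabla$. The saturations of such subsheaves form a bounded family [HL, Lemma 1.7.9 and Proposition 2.3.1]. Invariance is a closed condition on the Quot scheme. So these points form a constructible set. It does not contain the generic point, because $V$ is irreducible. After shrinking $S$ we may assume that it is empty.

Let $k$ be an algebraically closed field over $A$. By a *solution* over $k$ we mean the following data:

1. a $G$-stable equivariant vector bundle $\mathcal E$ of rank $r$ on $Y_k$, with numerically trivial Chern classes;
2. frames of the bundles $e_j^{\sigma\chi}(\mathcal E|C_j)$ in which the action of $G$ and the maps at the intersection points are given by the matrices $\sigma\mathbf m$.

**Step 2. Solutions in characteristic $p$.** Let $s\in S$ be a closed point lying over an unramified prime $\mathfrak p$ of $K$ whose Frobenius element is $\sigma^{-1}$. This means that
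$$\sigma(a)^p\equiv a\pmod{\mathfrak p} \tag{5.1}$$
for every $\mathfrak p$-integral $a\in K$. Such points are dense in $S$. Indeed, a nonempty open subset of $S$ has closed points over all but finitely many primes of $K$, and Chebotarev's theorem applies.

Let $k$ be an algebraic closure of the residue field of $s$, and let $F$ denote absolute Frobenius. By Cartier's theorem [K1, Theorem 5.1], $F^*$ is an equivalence from vector bundles to integrable connections with vanishing $p$-curvature. It commutes with pullback to smooth subvarieties. Hence $\mathcal V_k=F^*\mathcal E$ for an equivariant bundle $\mathcal E$.

The Chern classes of $\mathcal E$ are numerically trivial, since $F^*$ multiplies $c_i$ by $p^i$. An invariant subsheaf of $\mathcal E$ pulls back to a subsheaf of $\mathcal V_k$ that is invariant under $G$ and $\nabla$ and has $p$ times the degree. So $\mathcal E$ is $G$-stable, by Step 1.

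The functor $F^*$ raises scalars to the $p$-th power. By (5.1) it carries $e_j^{\sigma\chi}$ to $e_j^\chi$. Therefore the horizontal frames of $e_j^\chi(\mathcal V_k|C_j)$ are the pullbacks of unique frames of $e_j^{\sigma\chi}(\mathcal E|C_j)$. In these frames, the matrix entries of the arrows are the $p$-th roots of the entries of $\mathbf m$. By (5.1) they are the entries of $\sigma\mathbf m$. Thus we have a solution over $k$.

**Step 3. A solution over $\mathbb C$.** The semistable bundles of rank $r$ with numerically trivial Chern classes on the geometric fibers of $Y\to S$ form a bounded family [L, Theorem 4.2]. So they all occur in a Quot scheme of finite type over $S$. Equivariant structures and frames are parametrized by a scheme of finite type over this one. The matrix identities are closed conditions, and $G$-stability is constructible, as in Step 1.

By Chevalley's theorem, the points of $S$ over which a solution exists form a constructible set. This set is dense by Step 2, so it contains the generic point. Since $A\subset\mathbb C$, there is a solution $\mathcal E$ on the complex surface $Y$.

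**Step 4. Identification of the solution.** Take a saturated stable subsheaf of degree zero in $\mathcal E$. It is locally free, because $Y$ is a surface. By $G$-stability, the sum of its translates has rank $r$. So a direct sum of some of the translates injects into $\mathcal E$ with rank $r$. An injection between bundles of equal rank and degree is an isomorphism. Hence $\mathcal E$ is polystable.

A polystable bundle with numerically trivial Chern classes has a unique unitary flat connection compatible with its holomorphic structure [Do], [S1, §1]. By uniqueness this connection is $G$-invariant. It defines a unitary representation $W$ of $\Pi$.

Holomorphic sections of a unitary flat bundle on a compact curve are flat. So the frames of our solution are flat. Therefore $W$ is admissible of type $\sigma\chi$, and $\mu(W)$ is given by $\sigma\mathbf m$. Thus $\mu(W)\cong\mu(V^\sigma)$, and Proposition 3.3 gives $W\cong V^\sigma$. ∎

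## 6. The local conditions

It remains to verify (a) and (b) in the cases (I) and (II). Let $V$ be a $p$-trivial local system on $U=\mathbb P^2-B$.

**Lemma 6.1.** *Suppose that on each $N_k$ the automorphism $T$ has at most one multiple eigenvalue. Then* (b) *holds.*

*Proof.* Let $c_k$ be the multiple eigenvalue if there is one, and any eigenvalue otherwise. Then $\Phi(V)|N_k$ is a direct sum of eigenspaces of $T$ of rank one. Let $L$ be one of them.

Choose a Zariski open set $X\subset\mathbb P^2$ that meets $B$ in a nonempty smooth open subset $Z$ of $B_k$, defined by a function $f$. Let $m$ be the order of $T$ on $N_k$, and let $X'\to X$ be the cover $t^m=f$. The pullback of $V$ extends across the divisor $\{t=0\}\cong Z$. Its restriction to this divisor is $p$-trivial, by Lemma 1.4.

The eigenspace $L$ gives a rank one local subsystem of this restriction, which has finite monodromy by Proposition 1.2. So $L$ has finite monodromy on a finite cover of a punctured tubular neighborhood of $Z$. The fundamental group of that neighborhood surjects onto $\pi_1(N_k)$. ∎

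Suppose now that the germ of $B$ at $z$ is isomorphic to the germ of a weighted homogeneous curve $B_0\subset\mathbb C^2$. By Artin approximation we may choose the isomorphism to come from a common étale neighborhood. This is a pointed surface $(X,x)$ with étale maps to $(\mathbb P^2,z)$ and to $(\mathbb C^2,0)$ under which $B$ and $B_0$ have the same preimage. The local monodromy of $V$ at $z$ then defines a local system $V_z$ on $\mathbb C^2-B_0$.

**Lemma 6.2.** *The local system $V_z$ is $p$-trivial.*

*Proof.* Let $q:X\to\mathbb C^2$ be the étale map. Shrink $X$ so that $q^{-1}(0)=\{x\}$. Write $t\cdot v$ for the weighted scaling of $\mathbb C^2$, and for $m\ge1$ put
$$X_m=\{(t,v,x')\in\mathbb C\times(\mathbb C^2-B_0)\times X\mid q(x')=t^m\cdot v\}.$$
This variety is étale over $\mathbb C\times(\mathbb C^2-B_0)$, and its divisor $\{t=0\}$ is isomorphic to $\mathbb C^2-B_0$.

The complement of this divisor maps to $U$, so we can pull $V$ back to it. For $m=1$ the monodromy around the divisor has finite order, by Proposition 1.1. For a suitable $m$ it is therefore trivial. By Lemma 1.4 we obtain a $p$-trivial local system on $\{t=0\}$.

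On a compact deformation retract of $\mathbb C^2-B_0$, this local system is isomorphic to the one at a small $t\neq0$ on the same sheet of $X_m$. The latter is the pullback of $V_z$ by a scaling, and so is isomorphic to $V_z$. ∎

We call a plane curve germ *binomial* if, in suitable analytic coordinates, it is contained in
$$xy(y^a-x^b)=0$$
for some coprime positive integers $a$ and $b$. Every simple singularity is binomial:

| Type | Equation |
|---|---|
| $A_{2k-1}$ | $y(y-x^k)$ |
| $A_{2k}$ | $y^2-x^{2k+1}$ |
| $D_{2k+1}$ | $x(y^2-x^{2k-1})$ |
| $D_{2k+2}$ | $xy(y-x^k)$ |
| $E_6$ | $y^3-x^4$ |
| $E_7$ | $y(y^2-x^3)$ |
| $E_8$ | $y^3-x^5$ |

**Theorem 6.3.** *Let $D\subset\mathbb P^n$, $n\geq2$, be a reduced hypersurface whose general plane section has only binomial singularities. Let $V$ be a $p$-trivial local system of any rank on $\mathbb P^n-D$, whose monodromy around each component of $D$ is a quasi-reflection. Then $V$ has finite monodromy.*

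*Proof.* By Zariski's theorem, restriction to a general plane does not change the monodromy group. So we may assume that $n=2$ and $D=B$. Condition (b) holds by Lemma 6.1. By Theorem 5.1, it suffices to show that $V_z$ has finite monodromy for each singular point $z$.

Let $O\subset\mathbb C^2-B_0$ be the complement of $xy(y^a-x^b)=0$. Restriction to $O$ does not change the monodromy group of $V_z$. Complete $u=y^a/x^b$ to a basis $\tau,u$ of the characters of $(\mathbb C^*)^2$. In these coordinates
$$O=\mathbb C^*\times(\mathbb P^1-\{0,1,\infty\}).$$

An irreducible subquotient of $V_z|O$ has the form $L\boxtimes H$, with $L$ of rank one and $H$ irreducible. Both factors are $p$-trivial, by Lemma 6.2. The factor $L$ has finite monodromy by Proposition 1.1.

The monodromy of $H$ at $u=1$ is a subquotient of the monodromy of $V_z$ around the branch $y^a=x^b$. It is therefore a quasi-reflection, and it is the identity if this branch is not part of $B_0$. By Proposition 1.3, $H$ has finite monodromy. By Proposition 1.2, so does $V_z$. ∎

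**Theorem 6.4.** *Let $D\subset\mathbb P^n$, $n\geq2$, be a reduced hypersurface whose general plane section has only nodes and ordinary cusps. Then every $p$-trivial local system of rank at most three on $\mathbb P^n-D$ has finite monodromy.*

*Proof.* Again we may assume that $n=2$. In rank at most three there is at most one multiple eigenvalue, so (b) holds by Lemma 6.1. The local group at a node is generated by two commuting elements of finite order, so it is finite.

At a cusp $y^2=x^3$ we argue as in the previous proof, with $u=y^2/x^3$ and $\tau=x^2/y$. A small loop around the axis $y=0$ acts trivially on $V_z$, since this axis is not part of the curve. Along this loop $u$ winds twice around $0$. So the square of the monodromy of $H$ at $u=0$ is a scalar.

This monodromy is thus diagonalizable with at most two eigenvalues. Since $H$ has rank at most three, it is a quasi-reflection. Propositions 1.3 and 1.2 give (a), and Theorem 5.1 completes the proof. ∎

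## Appendix on integrality

Here we prove Proposition 4.2, following the method of [EG1].

**1. Companions.** Let $\mathcal Y$ be a smooth connected algebraic stack of finite type over a finite field $k$ of characteristic $p$. Let $\ell$ and $\ell'$ be primes different from $p$, and let $\iota:\overline{\mathbb Q}_{\ell'}\to\overline{\mathbb Q}_\ell$ be a field isomorphism. We use the following theorem. It rests on the work of Lafforgue and Deligne, and is due to Drinfeld [Dr] for schemes and to Zheng [Z] for stacks.

**Theorem.** *An irreducible lisse $\overline{\mathbb Q}_{\ell'}$-sheaf $W$ on $\mathcal Y$ with determinant of finite order is pure of weight zero. There is a unique irreducible lisse $\overline{\mathbb Q}_\ell$-sheaf $W^\iota$ whose Frobenius traces, at all points over all finite extensions of $k$, are obtained from those of $W$ by applying $\iota$. Its determinant has finite order.*

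**2. Counting.** Definition 3.1 applies equally to equivariant lisse $\overline{\mathbb Q}_\ell$-sheaves. Let $n(\ell)$ be the number of isomorphism classes of pairs $(W,\chi)$, where $W$ is an irreducible admissible lisse $\overline{\mathbb Q}_\ell$-sheaf of rank $r$ and type $\chi$ on $Y$.

Under any isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$, these pairs are exactly the members of $\mathcal C$ with $\ell$-adically bounded image. So $n(\ell)\le\#\mathcal C$, and we must prove equality for every $\ell$.

Fix $\ell$. Since $\Pi$ is finitely generated and $\mathcal C$ is finite, we can choose a prime $\ell'$ with $n(\ell')=\#\mathcal C$.

**3. Specialization.** Spread out $Y$, $G$ and the curves $C_j$. Choose a closed point of good reduction, with finite residue field $k$ of characteristic $p\nmid\ell\ell'|G|$. We take $p$ so large that the images of the finitely many $\ell'$-adic representations have pro-order prime to $p$.

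Grothendieck's specialization map on fundamental groups is surjective for $Y$ and for each $C_j$. It is an isomorphism on maximal prime-to-$p$ quotients. Hence equivariant lisse sheaves on $Y_{\bar k}$ embed fully faithfully into those on $Y$, and this embedding preserves and reflects irreducibility and admissibility. Its image contains all our $\ell'$-adic sheaves.

Writing $n_k$ for the corresponding counts on $Y_{\bar k}$, we have
$$n_k(\ell')=\#\mathcal C,\qquad n_k(\ell)\le n(\ell).$$
It is therefore enough to show that $n_k(\ell)\ge n_k(\ell')$.

**4. Passing from $\ell'$ to $\ell$.** Frobenius permutes the finitely many pairs counted by $n_k(\ell')$. After enlarging $k$, it fixes each of them. By [De, 1.3.4 and 1.3.14], each $W$ then descends to a lisse sheaf on $\mathcal Y=[Y_k/G]$ with determinant of finite order. Form its companion $W^\iota$.

Companions commute with finite extensions of $k$, and the construction is inverted by $\iota^{-1}$. So $W^\iota$ is geometrically irreducible. If $W_1^\iota$ and $W_2^\iota$ are geometrically isomorphic, they differ by a character of $\operatorname{Gal}(\bar k/k)$. This character has finite order, because the determinants do. Then $W_1$ and $W_2$ also differ by such a character. Thus distinct pairs $(W,\chi)$ give geometrically distinct pairs $(W^\iota,\iota\chi)$.

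It remains to check that $W^\iota$ is admissible of type $\iota\chi$. Let $y$ be a point of $C_j$ over a finite extension of $k$. If $C_j$ is a mirror and $h\in I_j$, the trace of $h\cdot\operatorname{Frob}_y$ on $W_y$ is the Frobenius trace at a point of $\mathcal Y$. Consequently, for every $j$, the Frobenius traces of
$$e_j^{\chi}(W|C_j)\qquad\text{and}\qquad e_j^{\iota\chi}(W^\iota|C_j)$$
correspond under $\iota$.

The first of these sheaves is geometrically constant. By Chebotarev's theorem, so is the semisimplification of the second. The second sheaf is pure, and hence geometrically semisimple [De, 3.4.1(iii)]. It is therefore geometrically constant. This proves that $n_k(\ell)\ge n_k(\ell')$, and Proposition 4.2 follows. ∎
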